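# The decidability frontier for controlling a random population in bounded time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A controller broadcasts actions to $n$ independent copies of a Markov decision process and must bring them all to a target. Colcombet, Fijalkow and Ohlmann proved that one can decide whether this is possible for every $n$. They asked whether the problem can be refined by bounding the synchronisation time. We settle this question for every time bound $f$. Deciding whether the optimal expected time is $O(f(n))$ is PSPACE-complete if $f$ is not $\Omega(\log^{1+\varepsilon}n)$ for any $\varepsilon>0$. It is EXPTIME-complete if $f$ dominates every $2^{n^k}$. For every other $f$ it is undecidable. We also show that polylogarithmic-time and polynomial-time controllability are undecidable, and we characterise logarithmic-time controllability algebraically.

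## 1. Introduction

A Markov decision process (MDP) $M$ has a finite state set $Q$, a finite action set $\Sigma$, rational transition probabilities, a source $s$, and an absorbing target $t\ne s$. Place $n$ tokens on $s$. At each step a controller chooses one action, and every token independently takes a transition under that action. The controller sees the whole history and may randomise.

Let $T_M(n)\in[0,\infty]$ be the least expected time until all tokens are in $t$. It is finite exactly when the tokens can be synchronised almost surely. Call $M$ *controllable* if $T_M(n)<\infty$ for all $n$.

### Previous results

Bertrand, Dewaskar, Genest, Gimbert and Godbole [1] introduced population control with adversarial transitions. They proved it EXPTIME-complete, and showed that in their setting every positive instance can be synchronised in time polynomial in $n$.

For random transitions, Colcombet, Fijalkow and Ohlmann [2] proved that controllability is decidable. Mascle, Shirmohammadi and Totzke [10] proved it EXPTIME-hard. The best result to date, by Gimbert, Mascle and Totzke [7], is that it is EXPTIME-complete.

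These results allow the controller to wait for exponentially unlikely events, which is unrealistic in the motivating biological application. The paper [2] ends with two questions. The first, on complexity, is answered in [7]. The second is:

> can we refine the stochastic control problem by taking into account the synchronising time of the controller, and restrict it to reasonable bounds?

We know of no earlier answer for any unbounded subexponential time bound.

### New results

For an arbitrary function $f:\mathbb N\to[2,\infty)$, let TIME($f$) be the problem: given $M$, is $T_M(n)=O(f(n))$? Put
$$\theta(f)=\liminf_{n\to\infty}\frac{\log f(n)}{\log\log n},\qquad \alpha(f)=\liminf_{n\to\infty}\frac{\log\log f(n)}{\log n}.$$

**Theorem 1 (classification).** *TIME($f$) is*

- *PSPACE-complete if $\theta(f)\le1$;*
- *EXPTIME-complete if $\alpha(f)=\infty$;*
- *undecidable in every other case, even for controllable MDPs with two actions in which every transition distribution is uniform on its support.*

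The second case is the untimed problem of [2, 7]. The other two cases are new and follow from the next two theorems.

**Theorem 2 (logarithmic time).** *Every MDP satisfies exactly one of the following, where $H=9\cdot2^{|Q|^2}$:*

1. $T_M(n)=O(1)$;
2. $T_M(n)=\Theta(\log n)$;
3. $T_M(n)=\Omega(\log^{1+1/H}n)$.

*Which case holds depends only on the transition graph and can be determined in polynomial space.*

The *emptiness problem* asks whether a probabilistic automaton with rational probabilities accepts some word with probability greater than $1/2$. Call the instance *positive* if it does and *negative* otherwise. This problem is undecidable [11, 3]; see [12, Theorem 1].

**Theorem 3 (undecidable gaps).** *For each row below, an algorithm transforms instances of the emptiness problem into controllable MDPs $M$ with the stated bounds on $T_M(n)$.*

| | Parameter | Positive instance | Negative instance |
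|---|---|---|---|
| (i) | any real $\theta>1$, with suitable $\theta_-<\theta<\theta_+$ | $O(\log^{\theta_-}n)$ | $\Omega(\log^{\theta_+}n)$ |
| (ii) | any integer $k\ge1$ | $O(\log^{3k}n)$ | $\Omega(n^k)$ |
| (iii) | none | $O(n^2)$ | $2^{\Omega(\sqrt n)}$ |
| (iv) | any real $\alpha>0$, with suitable $\alpha_-<\alpha<\alpha_+$ | $2^{O(n^{\alpha_-})}$ | $2^{\Omega(n^{\alpha_+})}$ |

In particular, it is undecidable whether $T_M$ is polylogarithmic, whether it is polynomial, and whether it is $2^{O(n)}$.

### Methods and credit

The obstacle to undecidability is feedback. The controller sees every token and can steer tokens individually. We limit feedback by a union bound over action sequences. For superlinear time there are too many sequences, so we force the controller to isolate one token and use that token as a clock. The clock makes the union bound converge over words of all lengths.

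Several ingredients come from earlier work.

- The amplifier of Section 4 is a quantitative form of constructions of Freivalds [6], Condon and Lipton [3], and Gimbert and Oualhadj [8].
- The operation $e\mapsto e^\sharp$, and the use of factorisation forests to bound probabilities from below, come from work on the Markov monoid [5]. Fijalkow [4] relates that monoid to convergence speeds. Our Lemma 7 holds for all automata and needs no nested $\sharp$.
- The one-token bottleneck appears in [2], and isolated tokens are used for simulation in [10].

## 2. Preliminaries

Logarithms are in base 2. Hidden constants may depend on the MDP or automaton. We use three standard facts.

- $T_M$ is non-decreasing, since the controller can simulate missing tokens. We set $T_M(0)=0$.
- If independent identical attempts have expected duration $d$ and success probability $p$, the expected time to the first success is $d/p$.
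- A binomial variable with $N$ trials deviates from its mean by at least $\delta N$ in a given direction with probability at most $e^{-2\delta^2N}$ (Hoeffding's inequality).

In constructions, an action leaves a token in place unless stated otherwise. An action *forbidden* at a state sends the tokens there to a losing sink. A strategy with finite expected time almost surely never plays an action that is forbidden at an occupied state. The target of the MDP being constructed is always absorbing.

An *automaton* $\mathcal A$ is a probabilistic automaton with one initial state $q_0$ and a set of accepting states. Write $\mathrm{acc}(w)$ for the acceptance probability of $w$. Put $\mathrm{err}(w)=1-\mathrm{acc}(w)$ and $\mathrm{val}(\mathcal A)=\sup_w\mathrm{acc}(w)$. Call $\mathcal A$ *live* if $\mathrm{val}(\mathcal A)>0$. Define
$$\lambda_{\mathcal A}(L)=\min\{|w|:\mathrm{err}(w)\le2^{-L}\},$$
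with $\min\emptyset=\infty$. We also view an MDP as an automaton with initial state $s$ and accepting state $t$.

**Lemma 4 (feedback).** *Consider a phase, beginning at a stopping time, during which a group of tokens is moved only by actions from a set $\Sigma$. Fix $w\in\Sigma^*$ and a set $E$ of configurations of the group. Let $\Pr_w[E]$ be the probability that playing the fixed word $w$ takes the group into $E$. Conditionally on the past, the probability that the first $|w|$ $\Sigma$-actions of the phase spell $w$ and take the group into $E$ is at most $\Pr_w[E]$.*

*Proof.* Draw in advance an independent successor for every token, step, state and action. The event in question implies that these draws take the group into $E$ along $w$. ∎

**Lemma 5.** *For every MDP $M$ and all large $n$,*
$$T_M(n)\ge\min\{\sqrt n,\ \tfrac12\lambda_M(\tfrac13\log n)\}.$$
*If $\mathrm{val}(M)\le1/2$, then $T_M(n)=\Omega(n)$.*

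*Proof.* Suppose $T_M(n)$ is finite and let $\ell=\lfloor2T_M(n)\rfloor$. By Markov's inequality, an optimal strategy finishes within $\ell$ steps with probability at least $1/2$. By Lemma 4,
$$\frac12\le\sum_{|w|=\ell}\mathrm{acc}(w)^n.$$
If $\mathrm{val}(M)\le1/2$, this gives $|\Sigma|^\ell\ge2^{n-1}$, which proves the second claim.

In general, some word $w$ of length $\ell$ satisfies $e^{-n\,\mathrm{err}(w)}\ge|\Sigma|^{-\ell}/2$. If $T_M(n)\le\sqrt n$, then $\mathrm{err}(w)=O(n^{-1/2})$. For large $n$ this gives $\lambda_M(\frac13\log n)\le\ell$. ∎

From an automaton $\mathcal A$, build an MDP $M(\mathcal A)$ with source $q_0$ by adding a target and two actions. The action `reset` sends every state of $\mathcal A$ to $q_0$. The action `finish` sends the accepting states to the target and is forbidden at the other states of $\mathcal A$.

**Lemma 6.** *If $\mathcal A$ is live, then $M(\mathcal A)$ is controllable. Moreover,*
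$$T_{M(\mathcal A)}(n)\le2\lambda_{\mathcal A}(\log 2n)+2,\qquad \lambda_{M(\mathcal A)}\ge\lambda_{\mathcal A},\qquad \mathrm{val}(M(\mathcal A))\le\mathrm{val}(\mathcal A).$$

*Proof.* Play a word $w$. If all tokens accept, play `finish`; otherwise play `reset` and repeat. An attempt succeeds with probability $\mathrm{acc}(w)^n$. This is positive if $\mathrm{acc}(w)>0$, and at least $1/2$ if $\mathrm{err}(w)\le1/(2n)$.

For the last two inequalities, note that a word without `finish` has acceptance probability zero. Any other word has the acceptance probability in $\mathcal A$ of the maximal block of letters immediately before its first `finish`. ∎

## 3. Logarithmic time

Fix $M$. Let $p\in(0,1/2]$ be a lower bound on its positive transition probabilities, and put $\kappa=\log(1/p)$. For a word $u$, let $P_u(q,q')$ be the probability of moving from $q$ to $q'$ along $u$. Let $R_u=\{(q,q'):P_u(q,q')>0\}$. The map $u\mapsto R_u$ is a morphism into the semigroup of relations on $Q$ under composition.

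Suppose $e=R_u$ is idempotent. A state $q$ is *recurrent* if $(q,q')\in e$ implies $(q',q)\in e$. The relation $e$ is transitive and gives every state a successor. Hence every state has a recurrent successor, and all successors of a recurrent state are recurrent. Define
$$e^\sharp=\{(q,q')\in e:q'\text{ is recurrent}\}.$$

A relation is *flat* if it is a product of relations of the forms $R_u$ and $R_u^\sharp$. In a flat relation every state has a successor. A *flat witness* is a flat relation in which the only successor of $s$ is $t$.

We use Simon's factorisation forest theorem [13]. Given a morphism into a finite semigroup $S$, every nonempty word has a factorisation tree of height at most $9|S|$ with the following properties. Its leaves are letters. Each internal node either has two children, or has children that all map to the same idempotent.

**Lemma 7.** *If $u$ has such a tree of height at most $h$ for the morphism $R$, there is a flat relation $Z$ with*
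$$-\log P_u(q,q')\le3^h\kappa\,|u|^{h/(h+1)}\qquad\text{for all }(q,q')\in Z.$$

*Proof.* Call the maximum of the left side over $Z$ the *cost* of $Z$ on $u$. The cost of a product of relations on a concatenation of words is at most the sum of the costs. The cost of $R_u$ on $u$ is at most $\kappa|u|$. This handles letters, and hence $h=0$.

Let $h\ge1$, $\ell=|u|$ and $\Lambda=\ell^{h/(h+1)}$. If the root has two children, multiply the two relations given by induction. The cost is at most $2\cdot3^{h-1}\kappa\Lambda$.

Otherwise $u=u_1\cdots u_m$, where every $R_{u_i}$ is the same idempotent $e$. Call a child *short* if its length is at most $\Lambda$, and *long* otherwise. The relations given by induction for the long children have total cost at most
$$3^{h-1}\kappa\sum_{u_i\text{ long}}|u_i|^{1-1/h}\le3^{h-1}\kappa\,\ell\,\Lambda^{-1/h}=3^{h-1}\kappa\Lambda.$$
If there is no short child, take their product. If there is exactly one, use $e$ for it, at additional cost at most $\kappa\Lambda$.

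Otherwise let $u_i$ and $u_j$ be the first and last short children. Use $e^\sharp$ for the whole factor $u_i\cdots u_j$. To bound its cost, let $(q,q')\in e^\sharp$. Along $u_i$, a token moves from $q$ to $q'$ with probability at least $p^\Lambda$. After $u_{i+1}\cdots u_{j-1}$ it is surely at an $e$-successor of $q'$. Since $q'$ is recurrent, $u_j$ returns it to $q'$ with probability at least $p^\Lambda$. So this factor costs at most $2\kappa\Lambda$.

The total cost is at most $(3^{h-1}+2)\kappa\Lambda\le3^h\kappa\Lambda$. ∎

**Proof of Theorem 2.** If some word takes $s$ surely to $t$, then $T_M=O(1)$. Otherwise $\mathrm{err}(u)\ge p^{|u|}$ for all $u$, and Lemma 5 gives $T_M=\Omega(\log n)$.

Suppose there is a flat witness. Execute its factors in order. For a factor $R_u$, play $u$. For a factor $R_u^\sharp$, play $u$ at least once and repeat it until all tokens are in recurrent states. In each repetition a token reaches a recurrent state with probability at least $p^{|u|}$, and it then stays in recurrent states. So the expected number of repetitions is $O(\log n)$, and every token moves along $R_u^\sharp$. At the end all tokens are in $t$. Thus $T_M=O(\log n)$.

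Suppose there is no flat witness. Then every flat relation contains a pair $(s,q)$ with $q\ne t$. By Lemma 7,
$$-\log\mathrm{err}(u)\le3^H\kappa\,|u|^{H/(H+1)}\qquad\text{for all }u.$$
Hence $\lambda_M(L)=\Omega(L^{1+1/H})$, and Lemma 5 gives case 3.

Both criteria depend only on the transition graph. To find a flat witness, guess its factors one at a time, storing only the current set of successors of $s$. For each factor, guess $u$ letter by letter, storing only $R_u$. To find a word that surely reaches $t$, do the same without $\sharp$. By Savitch's theorem both tests are in PSPACE. ∎

The $O(\log n)$ strategy above depends neither on $n$ nor on the probabilities. It observes only which states are occupied.

## 4. Polylogarithmic versus polynomial time

**Lemma 8 (amplifier).** *From an instance of the emptiness problem one can compute a live automaton $\mathcal B$ such that:*

- *for a positive instance, $\lambda_{\mathcal B}(L)=O(L^{2+\varepsilon})$ for every $\varepsilon>0$;*
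- *for a negative instance, $\mathrm{val}(\mathcal B)\le1/2$.*

*Proof.* Given $\mathcal A$, we define an automaton $\mathrm{Amp}(\mathcal A)$ with three new letters. The letter $a$ ends a *test*, $b$ ends a *block* of tests, and $c$ ends a *round* of blocks. The first $c$ starts the first round. Unfinished tests and blocks are ignored.

At the start of each round, the automaton chooses a sign $+$ or $-$ uniformly. In each test it runs $\mathcal A$ from its initial state. With sign $-$, it passes the test if $\mathcal A$ accepts. With sign $+$, it passes if $\mathcal A$ rejects. It is *knocked out* of the round if it passes all tests of some block.

At the end of the round, if it was knocked out, it starts a new round. Otherwise it enters an accepting sink if its sign is $+$, and a rejecting sink if its sign is $-$. Only the accepting sink accepts. This needs finitely many states. The word $cc$ is accepted with probability $1/2$, so the automaton is live.

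A block with tests $w_1,\dots,w_k$ knocks out sign $-$ with probability $\prod\mathrm{acc}_{\mathcal A}(w_i)$, and sign $+$ with probability $\prod\mathrm{err}_{\mathcal A}(w_i)$. If $\mathrm{val}(\mathcal A)\le1/2$, the second product is at least the first. So in every round rejection is at least as likely as acceptance. Hence $\mathrm{val}(\mathrm{Amp}(\mathcal A))\le1/2$.

Now suppose $\mathrm{acc}_{\mathcal A}(w)\ge x$ with $1/2<x<1$, and put $y=1-x$. For large $L$, set
$$k=\left\lceil\frac{\log 8L}{\log(x/y)}\right\rceil,\qquad m=\lceil2Lx^{-k}\rceil,\qquad r=\lceil3L\rceil.$$
Then $mx^k\ge2L$ and $my^k\le3/8$. A round $((wa)^kb)^mc$ rejects with probability at most $e^{-2L}$. It accepts with probability at least $\frac12(1-my^k)\ge\frac14$. After $r$ such rounds, the error is at most $(3/4)^r+re^{-2L}\le2^{-L}$. Therefore
$$\lambda_{\mathrm{Amp}(\mathcal A)}(L)=O(L^{2+\eta}\log L),\qquad\eta=\frac{\log(1/x)}{\log(x/y)}.$$

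In particular, $\mathrm{Amp}(\mathcal A)$ has value 1 when $\mathcal A$ is positive. Take $\mathcal B=\mathrm{Amp}(\mathrm{Amp}(\mathcal A))$. In the second application $x$ can be taken arbitrarily close to 1, which makes $\eta$ arbitrarily small. ∎

From now on $\mathcal B$ denotes this automaton. By Lemmas 5 and 6, the MDP $M(\mathcal B)$ proves Theorem 3(ii) for $k=1$. The general case follows by iterating the next lemma.

**Lemma 9 (product).** *From controllable $M_1,M_2$ one can compute a controllable $M$ such that, for large $n$,*
$$\tfrac12\,T_{M_1}(\lfloor n/3\rfloor)\,T_{M_2}(\lfloor n/3\rfloor)\le T_M(n)\le2+T_{M_1}(n)\,(1+T_{M_2}(n)).$$

*Proof.* Take disjoint copies with disjoint action sets, with sources $s_i$ and targets $t_i$. A first step sends each token to $s_1$ or $s_2$ uniformly. The actions of $M_2$ move only the second group. An action of $M_1$ moves the first group, sends $t_2$ to $s_2$, and is forbidden at the other states of $M_2$. A final action sends $t_1$ and $s_2$ to a new target and is forbidden elsewhere.

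Let the groups have sizes $n_1$ and $n_2$. The controller needs at least $T_{M_1}(n_1)$ actions of $M_1$ in expectation. Before each of them it must synchronise the second group afresh, which takes conditional expected time at least $T_{M_2}(n_2)$. Nesting optimal strategies attains both bounds. So the optimal expected time, given the sizes, is $2+T_{M_1}(n_1)(1+T_{M_2}(n_2))$. For large $n$, both sizes are at least $n/3$ with probability at least $1/2$. ∎

## 5. Just above logarithmic time

Let $\mathcal A$ and $\mathcal D$ be live automata over disjoint alphabets, each ignoring the letters of the other. The automaton $\mathcal A\triangleright\mathcal D$ reads $u_1\#\cdots u_m\#$, ignoring any unfinished last block. On each block it runs both automata independently from their initial states. It accepts if $\mathcal A$ accepts some block and $\mathcal D$ accepts every block. It is live, and its error satisfies
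$$\max\Big\{\prod_i\mathrm{err}_{\mathcal A}(u_i),\ \max_i\mathrm{err}_{\mathcal D}(u_i)\Big\}\le\mathrm{err}\le\prod_i\mathrm{err}_{\mathcal A}(u_i)+\sum_i\mathrm{err}_{\mathcal D}(u_i).\tag{1}$$

By convention, $\lambda_{\mathcal A}=O(L^\infty)$ holds for every live $\mathcal A$, and $\lambda_{\mathcal A}=\Omega(L^\infty)$ means $\mathrm{val}(\mathcal A)\le1/2$.

**Lemma 10 (compression).** *Suppose $\lambda_{\mathcal D}=\Theta(L^\beta)$ with $1\le\beta<\infty$. Let $\beta\le\theta\le\infty$ and $\theta'=1+\beta(1-1/\theta)$.*

*(a) If $\lambda_{\mathcal A}=O(L^\theta)$, then $\lambda_{\mathcal A\triangleright\mathcal D}=O(L^{\theta'})$.*

*(b) If $\lambda_{\mathcal A}=\Omega(L^\theta)$, then $\lambda_{\mathcal A\triangleright\mathcal D}=\Omega(L^{\theta'})$.*

*Proof.* (a) By concatenating a word for each automaton, we obtain a block $u$ of length $O(L^\beta)$ with $\mathrm{err}_{\mathcal D}(u)\le2^{-2L}$ and $-\log\mathrm{err}_{\mathcal A}(u)=\Omega(L^{\beta/\theta})$. Repeat it $m=O(L^{1-\beta/\theta})$ times, so that $\mathrm{err}_{\mathcal A}(u)^m\le2^{-2L}$. By (1), the error is at most $(m+1)2^{-2L}\le2^{-L}$ for large $L$. The length is $O(L^{\theta'})$.

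(b) The hypothesis gives a constant $C$ with $-\log\mathrm{err}_{\mathcal A}(u)\le C|u|^{1/\theta}$ for all nonempty $u$. Suppose a word of length $\ell$ has error at most $2^{-L}$, with $L$ large. By (1), each block has length at least $cL^\beta$ for a constant $c>0$. Again by (1),
$$L\le C\sum_i|u_i|^{1/\theta}\le C\,\ell\,(cL^\beta)^{1/\theta-1}.$$
Hence $\ell=\Omega(L^{\theta'})$. ∎

**Proof of Theorem 3(i).** Let $\mathcal D_1$ be the one-letter automaton that enters an accepting sink with probability $1/2$ at each step. Then $\lambda_{\mathcal D_1}=\Theta(L)$. Applying $\triangleright\,\mathcal D_1$ transforms exponents by $\varphi(\theta)=2-1/\theta$.

Start with an automaton that accepts every nonempty word with probability $1/2$ and rejects the empty word. Applying $\triangleright\,\mathcal D_1$ to it $k$ times gives $\lambda=\Theta(L^{1+1/k})$. Call the result for $k=2$ $\mathcal D_{3/2}$.

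Call an interval $(\theta_1,\theta_2)$ *hard* if emptiness instances can be computably transformed into live automata with these properties:

- in the positive case, $\lambda=O(L^\theta)$ for every $\theta>\theta_1$;
- in the negative case, $\lambda=\Omega(L^{\theta_2})$.

By Lemma 8, $(2,\infty)$ is hard. Applying $\triangleright\,\mathcal D_{3/2}$ shows that $(7/4,5/2)$ is hard. So hard intervals cover $[2,\infty)$.

The image of a hard interval under $\varphi$ is hard. For $k\ge1$, the map $\varphi^k$ sends $[2,\infty)$ onto $[1+\frac1{k+1},1+\frac1k)$. So every $\theta>1$ lies in a hard open interval.

Choose $\theta_-<\theta<\theta_+$ in that interval, and apply $M(\cdot)$ to the resulting automaton. Lemmas 5 and 6 give the bounds. ∎

This also shows that $T_M=\Theta(\log^{1+1/k}n)$ occurs for every $k\ge1$. So the gap in Theorem 2 must depend on $M$.

## 6. Leaders and clocks

A *system* $S$ consists of finitely many *crowds*, each with $n$ tokens, and one *leader* token. Each crowd, and the leader, has its own finite state space and initial state. All tokens respond independently to common actions. The controller may not play an action that is forbidden at an occupied state. Its goal is to play a distinguished action `finish`.

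Let $T_S(n)$ be the optimal expected time. Removing crowd tokens cannot increase it. A condition such as "allowed only if this crowd is entirely in $q$" is expressed by forbidding the action at the crowd's other states.

A *selector* on a state $p$ consists of a candidate state $p'$ and two actions. The action `pick` sends $p$ to $p'$. The action `thin` returns each candidate to $p$ with probability $1/2$.

To isolate a token, play `pick` and then `thin` until at most one candidate remains. Repeat if none remains. A step from $j\ge2$ candidates to at most one leaves exactly one with conditional probability $j/(j+1)$. So one token out of $n$ can be isolated in expected time $O(\log 2n)$.

**Lemma 11 (removing the leader).** *From a system $S$ with $d$ crowds one can compute an MDP $\widehat S$ such that, for large $n$,*
$$\tfrac12T_S(\lfloor n/(2d)\rfloor)\le T_{\widehat S}(n)\le O\big(n(\log n+T_S(n))\big).$$

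*Proof.* Add to the states of $S$ a source $s$ with a selector, states $z,\ell_0,\ell_1$, and a target $t$. The remaining actions are as follows.

- The action `go` sends $s$ to $z$, and sends each candidate to $\ell_0$ or $\ell_1$ uniformly. This action and the two new selector actions are forbidden outside $\{s,s',t\}$.
- For $i\in\{0,1\}$, the action `go`$_i$ sends $\ell_i$ to the leader's initial state. It sends each token in $z$ to the initial state of a uniformly random crowd. It is forbidden outside $\{\ell_i,z,t\}$.
- The actions of $S$ behave as in $S$ and are forbidden at $s,s',z,\ell_0,\ell_1$. Where it is allowed, `finish` sends the leader to $t$ and crowd tokens to $s$.

For the upper bound, isolate one token, make it the leader, and win $S$. Do this $n$ times.

For the lower bound, consider a strategy with finite expected time. It never plays `go` with two or more candidates. Otherwise, with positive probability both $\ell_0$ and $\ell_1$ are occupied, and every action is then forbidden.

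Only leaders reach $t$, so the strategy eventually plays `go` with exactly one candidate. The first time it does so, the other $n-1$ tokens all enter the crowds, and the controller must then win $S$. For large $n$, with probability at least $1/2$ every crowd has at least $\lfloor n/(2d)\rfloor$ tokens. ∎

Our leaders store *flags*, each either up or down. A flag is a *clock for $\Sigma$* if each action of $\Sigma$ lowers it with probability $1-\gamma$, where $\gamma=1/(3|\Sigma|)$.

Consider a phase in which a group of tokens and the clock are affected only by $\Sigma$. Apply Lemma 4 to the group together with the leader, and sum over words. Conditionally on the past,
$$\Pr[\text{at some time in the phase, the group is in }E\text{ and the clock is up}]\le\sum_{w\in\Sigma^*}\gamma^{|w|}\Pr\nolimits_w[E].\tag{2}$$
The weights $\gamma^{|w|}$ sum to $3/2$ over all words, and to $1/2$ over nonempty words.

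## 7. Quadratic versus stretched-exponential time

We prove Theorem 3(iii). The controller will have to test tokens repeatedly with $\mathcal B$ while waiting for other tokens to decay. For a positive instance, a constant fraction survives the tests. For a negative instance, at most $\sqrt n$ tokens survive, except with tiny probability. A second flag penalises the number of rounds exponentially.

### The system

There is one crowd. A token is in the *pool* (the initial state), is a *timer*, is *done*, or is a *runner* in a state of $\mathcal B$. The leader has an inner and an outer flag, both initially up. The actions are as follows.

- A letter of $\mathcal B$ moves the runners. The inner flag is a clock for these letters.
- `retry` returns all runners to $q_0$.
- `commit` is allowed only if the inner flag is up. Accepting runners return to $q_0$, and the other runners go to the pool. Each timer goes to the pool with probability $1/8$.
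- `next` is allowed only if there are no timers. All runners become done. Each pool token becomes a timer with probability $3/4$, and otherwise a runner in $q_0$. The outer flag is lowered with probability $1/32$.
- `reset` returns the whole crowd to the pool and raises the outer flag.
- `finish` is allowed only if the whole crowd is done and the outer flag is up.

Every action other than a letter raises the inner flag. After any such action, all runners are in $q_0$.

The time $T_S(n)$ is always finite. Indeed, from the initial configuration the sequence `next`, `next`, `finish` can be completed with positive probability. When its next action is not allowed, the controller resets instead.

### Positive instances

Let $m=\lceil16\log n\rceil$, so that $(7/8)^m\le n^{-3}$. By Lemma 8, there is a word $w$ of length $O((\log\log n)^3)$ with $\mathrm{err}_{\mathcal B}(w)\le1/(2m)$.

To perform a *test*, play $w$. If the inner flag is down, play `retry` and repeat; otherwise play `commit`. A test takes expected time $(|w|+1)\gamma^{-|w|}=n^{o(1)}$. The decision to commit depends only on the flag, so each runner survives the test with probability $\mathrm{acc}_{\mathcal B}(w)$.

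An attempt consists of `next`, then $m$ rounds, then `finish`. Each round consists of $m$ tests followed by `next`. If a prescribed action is not allowed, reset and begin a new attempt. An attempt has expected duration $n^{o(1)}$.

The probability that some timer survives some round is at most $mn(7/8)^m=o(1)$. In each round, a token that is not yet done is a runner and survives all tests with probability at least
$$\tfrac14\big(1-\tfrac1{2m}\big)^m\ge\tfrac18.$$
The probability that some token fails to do so in all $m$ rounds is at most $n(7/8)^m=o(1)$. So the attempt makes all tokens done with probability $1-o(1)$.

Independently, the outer flag survives with probability $(31/32)^{m+1}=\Omega(n^{-3/4})$. Hence $T_S(n)=O(n)$, and Lemma 11 gives $T_{\widehat S}(n)=O(n^2)$.

### Negative instances

Fix a strategy whose finishing time $\tau$ has finite expectation. Put $\delta=e^{-\sqrt n/32}$. We define four kinds of *mishap*.

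1. Just after a non-letter action there are $R>\sqrt n$ runners, the following non-letter action is `commit`, and it retains more than $3R/4$ of them.
2. A `commit` applied to $W>\sqrt n$ timers retains fewer than $3W/4$ of them.
3. A `next` applied to a pool of more than $\sqrt n$ tokens creates more runners than timers.
4. From the start or from a reset, the outer flag survives at least $\sqrt n$ actions `next` with no reset in between.

Condition on the history at the time a mishap would begin. Since $\mathrm{val}(\mathcal B)\le1/2$, every fixed word makes more than $3R/4$ runners accept with probability at most $e^{-R/8}$. By (2), kind 1 has probability at most $\frac32\delta$. By Hoeffding's inequality, kinds 2 and 3 each have probability at most $\delta$. Kind 4 has probability at most $(31/32)^{\sqrt n}\le\delta$. Summing over starting times,
$$\Pr[\text{some mishap}]\le5\delta\sum_{i\ge0}\Pr[\tau>i]=5\delta\,\mathbb E\tau.\tag{3}$$

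We claim that every finishing play contains a mishap. Suppose there is none of kinds 1–3. Then the numbers $R$ of runners and $W$ of timers always satisfy
$$R\le\max\{W,\sqrt n\}.$$
This holds initially and after `reset`. It holds after `next`, because kind 3 does not occur. Letters and `retry` change neither number. A `commit` with $R\le\sqrt n$ preserves it. For a `commit` with $\sqrt n<R\le W$, the new numbers satisfy $R'\le\frac34R\le\frac34W\le W'$.

The action `next` requires $W=0$, so it makes at most $\sqrt n$ tokens done. Finishing therefore requires at least $\sqrt n$ such actions since the start or the last reset, with the outer flag still up. This is a mishap of kind 4, which proves the claim.

By (3), $T_S(n)\ge e^{\sqrt n/32}/5$. Lemma 11 gives $T_{\widehat S}(n)=2^{\Omega(\sqrt n)}$. This completes the proof of Theorem 3(iii). ∎

## 8. The exponential range

Given MDPs $B_1,\dots,B_k$ (with $k\ge0$) and $M_0$, we build a system $S(B_1,\dots,B_k;M_0)$ that enforces $k$ nested loops. It has $k+1$ crowds.

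For $i\le k$, crowd $i$ has an initial state $p_i$ with its own selector, a copy of $B_i$ with its own actions, and a state $d_i$. Crowd $k+1$ moves in $M_0$, whose source and target we call $p_{k+1}$ and $d_{k+1}$. The leader has one flag, initially up, which is a clock for the actions of $M_0$. The remaining actions are as follows, for $1\le i\le k$.

- `add`$_i$ sends the candidates of crowd $i$ to the source of $B_i$. It is forbidden at all other states of $B_i$.
- `retire`$_i$ is allowed only if all tokens in $B_i$ are at its target and crowd $i+1$ is entirely in $d_{i+1}$. It sends the target of $B_i$ to $d_i$, and sends $d_{i+1}$ to $p_{i+1}$.
- `restart` is allowed only if crowd 1 is entirely in $d_1$ and every other crowd is entirely in its initial state. It sends $d_1$ to $p_1$ and raises the flag.
- `finish` is allowed only if `restart` is allowed and the flag is up.

**Lemma 12.** *Let $n\ge2$ and let $b_1,\dots,b_k$ be positive integers. Put $m=\prod_i\lceil n/b_i\rceil$ and $v=\frac12\mathrm{val}(M_0)^n$. Then*
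$$T_S(n)\le n^{O(1)}\Big(T_{M_0}(n)+\sum_iT_{B_i}(b_i)\Big)\,\gamma^{-mT_{M_0}(n)},$$
$$T_S(n)\ge\tfrac12\min\big\{v^{-m},\ T_{B_1}(b_1+1),\dots,T_{B_k}(b_k+1)\big\}.$$

*Proof.* An *epoch* runs from the start, or from a restart, to the next `restart` or `finish`.

*Upper bound.* To process crowd $k+1$, synchronise it optimally in $M_0$. To process crowd $i\le k$, repeat the following until $p_i$ is empty:

1. Isolate and add tokens one at a time, until $B_i$ holds $b_i$ tokens or $p_i$ is empty.
2. Synchronise them optimally in $B_i$.
3. Process crowd $i+1$, then play `retire`$_i$.

In each epoch, process crowd 1. Then finish if the flag is up, and restart otherwise.

An epoch has expected duration at most $n^{O(1)}(T_{M_0}(n)+\sum_iT_{B_i}(b_i))$. The number $X$ of $M_0$-actions in it has mean $mT_{M_0}(n)$. The flag is ignored until the end of the epoch. So by Jensen's inequality it survives with probability $\mathbb E\gamma^X\ge\gamma^{mT_{M_0}(n)}$. The upper bound follows.

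*Lower bound.* Fix a strategy whose finishing time $\tau$ has finite expectation. Let $G$ be the event that at some time some $B_i$ holds more than $b_i$ tokens.

The first such time is just after `add`$_i$, so those tokens are all at the source of $B_i$. They must all be brought to its target before `finish`. This takes conditional expected time at least $T_{B_i}(b_i+1)$. So the bound holds if $\Pr[G]\ge1/2$.

Outside $G$, moving crowd $i$ from $p_i$ to $d_i$ needs at least $\lceil n/b_i\rceil$ actions `retire`$_i$. Each of these needs a separate passage of crowd $i+1$ from $p_{i+1}$ to $d_{i+1}$. So the last epoch contains at least $m$ successive synchronisations of $n$ tokens in $M_0$, all with the flag up.

By (2), each synchronisation is completed with the flag up with conditional probability at most
$$\sum_{w\text{ nonempty}}\gamma^{|w|}\mathrm{acc}_{M_0}(w)^n\le v.$$
So each epoch completes $m$ of them with the flag up with conditional probability at most $v^m$. There are at most $\tau$ epochs, and hence $1-\Pr[G]\le v^m\,\mathbb E\tau$. This gives the bound if $\Pr[G]<1/2$. ∎

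**Proof of Theorem 3(iv).** Let $U$ be the following bottleneck MDP. The first step sends each token to $\ell_0$ or $\ell_1$ uniformly. At $\ell_i$ the only allowed action is `go`$_i$, which leads to the target. Then $T_U(1)=2$ and $T_U(2)=\infty$.

Apply Lemma 12 with $j$ copies of $U$, all $b_i=1$, and $M_0$ the MDP that surely reaches its target in one step. Here $m=n^j$ and $v=1/2$. With Lemma 11, we obtain for each $j\ge1$ an MDP $E_j$ with
$$T_{E_j}(n)=2^{\Theta(n^j)}.$$

Given $\alpha>0$, choose $j$ so large that $\alpha(j+1)/j$ is less than $j$ and is not an integer. Let $k$ be its integer part, and put $c=j/(j+1)$. Then
$$kc<\alpha<(k+1)c.$$

Take $M_0=M(\mathcal B)$. If $k\ge1$, take $B_1=E_j$ and $B_2=\dots=B_k=U$. Lemma 12 with all $b_i=1$ shows that $T_S(n)$ is finite for every instance. In the following two estimates, $b_2=\dots=b_k=1$.

- **Positive instance.** Here $T_{M_0}(n)=O(\log^3n)$. Choose $b_1=\lceil n^{k/(j+1)}\rceil$. Both $m$ and $b_1^j$ are $O(n^{kc})$. So $T_S(n)\le2^{O(n^{kc}\log^3n)}$.
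- **Negative instance.** Here $v\le2^{-n}$. Choose $b_1=\lceil n^{(k+1)/(j+1)}\rceil$. Both $nm$ and $b_1^j$ are $\Omega(n^{(k+1)c})$. So $T_S(n)\ge2^{\Omega(n^{(k+1)c})}$.

If $k=0$, then $m=1$ and the same bounds follow directly from Lemma 12. Lemma 11 transfers both bounds to $\widehat S$. Take any $\alpha_-\in(kc,\alpha)$, and take $\alpha_+=(k+1)c$. ∎

## 9. Proof of Theorem 1

**The case $\theta(f)\le1$.** No MDP in case 3 of Theorem 2 has $T_M=O(f)$. If $\log n=O(f)$, the yes-instances of TIME($f$) are those in cases 1 and 2. Otherwise they are those in case 1. In both situations the problem is in PSPACE.

For hardness, recall that it is PSPACE-complete to decide whether a list of complete deterministic automata accepts a common word [9]. Let the first step send each token to the initial state of a uniformly random automaton in the list. Add an action that sends accepting states to the target and is forbidden at the other states of the automata.

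If there is a common word, then $T_M=O(1)$. Otherwise $T_M(n)=\infty$ for large $n$, since with positive probability every automaton receives a token.

**The case $\alpha(f)=\infty$.** Let $M$ be controllable, and let $p$ be its least positive transition probability. Up to permuting tokens, there are at most $N=(n+1)^{|Q|}$ configurations.

Every almost-surely winning configuration has a path of length at most $N$ to the target that uses only actions whose outcomes are all almost-surely winning. Try to follow such a path, and choose a new one after any deviation. Each attempt succeeds with probability at least $p^{nN}$. Hence
$$T_M(n)\le Np^{-nN}=2^{n^{O(1)}}=O(f(n)).$$
Conversely, $T_M=O(f)$ implies controllability, by monotonicity. So TIME($f$) is the controllability problem, which is EXPTIME-complete [7, 10].

**All other $f$.** We choose a row of Theorem 3 for which $T_M=O(f)$ holds exactly on positive instances.

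- If $1<\theta(f)<\infty$, use (i) with $\theta=\theta(f)$. Eventually $f(n)\ge\log^{\theta_-}n$. For any $\theta'\in(\theta,\theta_+)$, we have $f(n)\le\log^{\theta'}n$ infinitely often.
- If $0<\alpha(f)<\infty$, use (iv) with $\alpha=\alpha(f)$ in the same way.
- Otherwise $\theta(f)=\infty$ and $\alpha(f)=0$. Then every polylogarithm is $O(f)$, and no function in $2^{\Omega(\sqrt n)}$ is $O(f)$. Use (iii) if $n^2=O(f)$, and (ii) with $k=2$ if not.

It remains to obtain two actions and uniform distributions. Encode the actions by a surjection from $\{0,1\}^d$. Tokens outside the target store the bits read so far and apply the encoded action at every $d$-th bit. This multiplies $T_M$ by $d$.

Next let $D$ be a common denominator of the transition probabilities. Replace each state $q$ by copies $(q,1),\dots,(q,D)$. Under action $a$, a copy of $q\ne t$ moves uniformly to one of the $D$ states $(q',i)$ with $i\le D\,P_a(q,q')$. Copies of $t$ move to a new target. The copy indices have no effect on future moves, so this adds exactly 1 to $T_M$. ∎

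**Remark.** Before this last normalisation, the transition graphs constructed in Theorem 3 depend only on the graph and accepting states of the input automaton. A single coin toss with acceptance probability $2/3$ is a positive instance, and the same toss with probability $1/3$ is negative. So one transition graph can have synchronisation time $O(n^2)$ or $2^{\Omega(\sqrt n)}$, depending on its probabilities. In both decidable cases of Theorem 1, the graph alone determines the answer.

## References

1. N. Bertrand, M. Dewaskar, B. Genest, H. Gimbert, A. A. Godbole. Controlling a population. *Logical Methods in Computer Science* 15(3), 2019.
2. T. Colcombet, N. Fijalkow, P. Ohlmann. Controlling a random population. *Logical Methods in Computer Science* 17(4), 2021.
3. A. Condon, R. J. Lipton. On the complexity of space bounded interactive proofs. *FOCS*, 1989.
4. N. Fijalkow. Profinite techniques for probabilistic automata and the Markov monoid algorithm. arXiv:1501.02997.
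5. N. Fijalkow, H. Gimbert, E. Kelmendi, Y. Oualhadj. Deciding the value 1 problem for probabilistic leaktight automata. *Logical Methods in Computer Science* 11(2), 2015.
6. R. Freivalds. Probabilistic two-way machines. *MFCS*, 1981.
7. H. Gimbert, C. Mascle, P. Totzke. Optimally controlling a random population. *ICALP 2026*, LIPIcs 374, 180:1–180:20.
8. H. Gimbert, Y. Oualhadj. Probabilistic automata on finite words: decidable and undecidable problems. *ICALP*, 2010.
9. D. Kozen. Lower bounds for natural proof systems. *FOCS*, 1977.
10. C. Mascle, M. Shirmohammadi, P. Totzke. Controlling a random population is EXPTIME-hard. arXiv:1909.06420.
11. M. Nasu, N. Honda. Mappings induced by PGSM-mappings and some recursively unsolvable problems of finite probabilistic automata. *Information and Control* 15, 1969.
12. G. Rote. Probabilistic finite automaton emptiness is undecidable. arXiv:2405.03035.
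13. I. Simon. Factorization forests of finite height. *Theoretical Computer Science* 72(1), 1990.
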